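\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Five-point patterns and forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the integers, a set of density $\delta$ can contain so few five-term progressions that every nonzero common difference occurs with density at most $\delta^{c\log(1/\delta)}$. We show that this cannot happen over a fixed finite field. For every five-point pattern in $\FF_p$, all large $n$, and every $A\subseteq\FF_p^n$ of density $\delta$, some nonzero difference occurs with density at least $\delta^{C\log p}-o(1)$, where $C$ is an absolute constant. The exponent has the right order in $p$.

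We also extend the triforce construction, and find $r$-partite $r$-uniform hypergraphs for which the exponent predicted by the hypergraph analogue of Sidorenko's conjecture is wrong by a factor exponential in $r$.
\end{abstract}

\maketitle

\section{Introduction}

A set of density $\delta$ may have far fewer $k$-term arithmetic progressions than a random set. Green \cite{Green} for $k=3$, and Green and Tao \cite{GT} for $k=4$, showed that it nevertheless has a \emph{popular difference}: a nonzero $d$ that is the common difference of nearly as many progressions as in the random case. For $k=5$ this fails badly. Ruzsa \cite[Appendix]{BHK} constructed sets of integers in which no difference occurs with density above $\delta^{c\log(1/\delta)}$, so that no fixed power of $\delta$ can be guaranteed. Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ} proved the same for every five-point pattern and for three-dimensional corners. Sah, Sawhney, and Zhao \cite{SSZ} then determined which patterns admit the random bound.

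These superpolynomial counterexamples rest on Behrend's construction \cite{B}, and \cite{FSSSZ} asks what happens to its counterexample for corners in groups such as $\FF_p^n$. We answer this question for the other counterexample of that paper, the five-point patterns. We do not settle it for corners.

Fix a prime $p\ge5$ and a vector $\bm a=(a_1,\dots,a_5)$ of distinct elements of $\FF_p$. For $A\subseteq\FF_p^n$ write
\[
S_d(A)=\{x\in\FF_p^n : x+a_1d,\dots,x+a_5d\in A\}.
\]
Let $M_{p,\bm a}(\delta)$ be the largest number with the following property: for each $\epsilon>0$ and all large $n$, every $A\subseteq\FF_p^n$ of density at least $\delta$ has some $d\neq0$ with $\abs{S_d(A)}\ge(M_{p,\bm a}(\delta)-\epsilon)p^n$.

Popular differences over $\FF_p$ have been studied in ergodic form by Bergelson, Tao, and Ziegler \cite{BTZ}, and recently for several patterns at once in \cite{CDH,SZ}. For five-term progressions, Ackelsberg, Bergelson, and Best \cite{ABB} adapted Ruzsa's construction to show that any given exponent fails once $p$ is large. To our knowledge, no polynomial lower bound was known for a five-point pattern. Our main result gives one for all of them.

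\begin{theorem}[Popular five-point patterns]\label{thm:main}
There is an absolute constant $C$ such that $M_{p,\bm a}(\delta)\ge\delta^{C\log p}$ for every prime $p\ge5$, all distinct $a_1,\dots,a_5\in\FF_p$, and all $0<\delta\le1$.
\end{theorem}

The same bound follows for every four-point pattern. Over the integers, it is not known whether a pattern such as $\{0,1,2,4\}$ admits any polynomial bound (see \cite{SSZ}).

The exponent in \cref{thm:main} is sharp up to a constant factor. This follows from Ruzsa's construction, much as in \cite{ABB}, and we include the short proof.

\begin{theorem}\label{thm:upper}
Fix distinct integers $a_1,\dots,a_5$. There is $c=c_{\bm a}>0$ such that $M_{p,\bm a}(\delta)\le\delta^{c\log p}$ for all sufficiently large primes $p$ and all $0<\delta\le p^{-4}$.
\end{theorem}

Higher-order Fourier analysis reduces \cref{thm:main} to an extremal problem, which the next theorem solves. Given finite-dimensional $\FF_p$-vector spaces $V,W$ and a function $F\colon V\times W\to[0,1]$, set
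\[
\Lambda(F)=\EE_{P,R}\prod_{i=1}^5F\bigl(P(a_i),R(a_i)\bigr).
\]
Here $P$ is a uniformly random polynomial of degree at most $2$ with coefficients in $V$, and $R$ is an independent uniformly random polynomial of degree at most $3$ with coefficients in $W$.

\begin{theorem}\label{thm:count}
There is an absolute constant $C\ge1$ such that $\Lambda(F)\ge(\EE F)^{C\log p}$ for all $p$, $\bm a$, $V$, $W$, and $F$ as above.
\end{theorem}

The proof uses the polynomial method of Croot, Lev, and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}. Polynomial counting results for one equation are due to Fox and Lov\'asz \cite{FL} and to Fox, Lov\'asz, and Sauermann \cite{FLS}. The closest earlier work on systems is by Sauermann \cite{Sau} and Gijswijt \cite{Gij}. In particular, Gijswijt's theorem on tame systems gives a bound $(\EE F)^{C_p}$ when one of $V,W$ is trivial, and two such bounds can be composed. Composition multiplies the exponents, however. To reach $O(\log p)$ we treat both coordinates at once, by means of a lower bound for slice rank (\cref{lem:cover}).

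Our second result concerns the other theme of \cite{FSSSZ}. For $r$-uniform hypergraphs $F$ and $H$, let $t_F(H)$ be the homomorphism density of $F$ in $H$, and let $t(H)$ be that of a single edge. The \emph{Sidorenko exponent} of an $r$-partite $F$ is
\[
s(F)=\inf\{s : t_F(H)\ge t(H)^s\text{ for all }H\}.
\]
Random hypergraphs give $s(F)\ge e(F)$. It is shown in \cite{FSSSZ} that the triforce, which has three edges, has exponent $4$, and that the $k$-force, which has $k$ edges, has exponent $k+1$. The gap between $s(F)$ and $e(F)$ has since been studied by Conlon, Lee, and Sidorenko \cite{CLS}, Nie and Spiro \cite{NS}, and Lee \cite{Lee}. In the earlier examples known to us, the lower bound on $s(F)/e(F)$ is at most linear in $r$. The ratio can in fact be exponential.

\begin{theorem}\label{thm:sid}
For every $r\ge5$ there is an $r$-partite $r$-uniform hypergraph $F$ with
\[
s(F)\ge(5/4)^{r-O(\log r)}e(F).
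\]
Also, for every even $e\ge4$ there is such a hypergraph, for some $r$, with at most $e$ edges and $s(F)>\frac12\binom{e}{e/2}$.
\end{theorem}

\section{Popular differences over finite fields}

In this section we prove \cref{thm:main,thm:upper,thm:count}.

\subsection{Motivation of proof}

Suppose that membership in $A$ is decided by a few linear, quadratic, and cubic polynomials. We can choose $d$ so that the linear ones are constant along the pattern. The others then trace out a random quadratic curve and a random cubic curve, which explains the functional $\Lambda$.

Over the reals, a nonconstant quadratic curve meets a sphere at most four times. This is the source of Ruzsa's example. Over $\FF_p$ a different count matters: five values of a quadratic satisfy two linear equations, and $2/5<1/2$. The polynomial method therefore applies.

That method only produces a nonconstant solution, whereas a count needs solutions whose coefficient vectors are linearly independent. We show that the degenerate solutions, if they were the only ones, would force the slice rank to be large. The same estimate lets us carry a solution found in one block of coordinates into a second block, at a cost per coordinate that does not depend on $p$.

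\subsection{Proof of \cref{thm:count}}

The \emph{slice rank} of $T\colon X_1\times\dots\times X_5\to\FF_p$ is the least number of terms in an expression of $T$ as a sum of functions $g\cdot h$, where $g$ depends only on one variable and $h$ depends only on the other four. It does not increase when the sets $X_i$ are restricted. Two $5$-tuples are \emph{disjoint} if no entry of one is an entry of the other.

The next lemma combines the leading-term argument of Sawin and Tao \cite{ST} with a dimension count. Matrix rank arguments in a similar spirit appear in \cite{Sau,Gij}.

\begin{lemma}\label{lem:cover}
Let $Y,Z$ be finite sets and $X_1,\dots,X_5\subseteq Y\times Z$. Let $T\colon X_1\times\dots\times X_5\to\FF_p$ have slice rank at most $r$ and nonempty support $H$. Write the elements of $H$ as $(y_i,z_i)_{i=1}^5$, and suppose that
\begin{enumerate}
\item there are injections $\omega_i\colon Y\to\RR$ such that $\sum_i\omega_i(y_i)$ is constant on $H$, and
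\item given $(y_1,\dots,y_5)$, an element of $H$ is determined by $(z_1,z_2)$, and also by $(z_3,z_4)$.
\end{enumerate}
Then $H$ contains at most $r(1+\log_2\abs H)$ pairwise disjoint tuples.
\end{lemma}

\begin{proof}
It suffices to delete at most $r$ elements in total from $X_1,\dots,X_5$ so that at most half of $H$ survives. Indeed, the hypotheses persist under restriction, so $\lfloor\log_2\abs H\rfloor+1$ such rounds destroy $H$, and each deleted element lies in at most one of the disjoint tuples.

Take a decomposition of $T$ with $r_i$ terms whose one-variable factor depends on the $i$th variable, where $\sum_i r_i\le r$. Let $U_i$ be the space of functions on $X_i$ that are orthogonal to these $r_i$ factors. Then $U_i$ has codimension at most $r_i$, and
\begin{equation}\label{eq:vanish}
\sum_{x\in X_1\times\dots\times X_5}T(x)\prod_{i=1}^5f_i(x_i)=0\qquad\text{whenever }f_i\in U_i\text{ for all }i.
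\end{equation}
For $y\in Y$ define a space of functions on $\{z:(y,z)\in X_i\}$ by
\[
U_{i,y}=\{f(y,\cdot) : f\in U_i,\text{ and }f(y',\cdot)=0\text{ whenever }\omega_i(y')>\omega_i(y)\}.
\]
These spaces are the successive quotients in a filtration of $U_i$, so $\sum_y\dim U_{i,y}=\dim U_i$. Choose a set $Z_{i,y}$ of $\dim U_{i,y}$ points on which members of $U_{i,y}$ can take arbitrary values. Delete from $X_i$ every $(y,z)$ with $z\notin Z_{i,y}$. This removes at most $r_i$ elements.

Fix $\bm y=(y_1,\dots,y_5)$ occurring in $H$. Let $H_{\bm y}$ be the set of tuples $\bm z$ that occur with it, and let $H'_{\bm y}$ be the set of those that survive. Given $g_i\in U_{i,y_i}$, apply \eqref{eq:vanish} to functions $f_i$ that represent them. A nonzero term with first coordinates $\bm y'$ has $\omega_i(y_i')\le\omega_i(y_i)$ for all $i$, and so $\bm y'=\bm y$ by (1). Hence
\begin{equation}\label{eq:fibre}
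\sum_{\bm z\in H_{\bm y}}T(\bm y,\bm z)\prod_{i=1}^5g_i(z_i)=0.
\end{equation}

Fix $g_5\in U_{5,y_5}$ equal to $1$ on $Z_{5,y_5}$, and let $K=\{\bm z\in H_{\bm y}:g_5(z_5)\ne0\}$, so that $H'_{\bm y}\subseteq K$. The weights $T(\bm y,\bm z)g_5(z_5)$ define a nondegenerate bilinear form on $\FF_p^K$. By \eqref{eq:fibre}, the span of the functions $g_1(z_1)g_2(z_2)$ is orthogonal to the span of the functions $g_3(z_3)g_4(z_4)$. Their dimensions therefore add up to at most $\abs K$.

On the other hand, we may take $g_1$ and $g_2$ to restrict to point masses on $Z_{1,y_1}$ and $Z_{2,y_2}$. By (2), the first span then restricts onto $\FF_p^{H'_{\bm y}}$. The same holds for the second span. Thus $2\abs{H'_{\bm y}}\le\abs K\le\abs{H_{\bm y}}$, and summing over $\bm y$ finishes the proof.
\end{proof}

Put $\gamma_i=\prod_{j\ne i}(a_i-a_j)^{-1}\neq0$. By Lagrange interpolation, $\sum_i\gamma_iP(a_i)=0$ for every polynomial $P$ of degree at most $3$.

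\begin{lemma}\label{lem:extend}
Let $m\ge0$, $n\ge4$, and $k\in\{1,2\}$. Let $S$ be a set of solutions $\bm y\in(\FF_p^m)^5$ to $\sum_i\gamma_iy_i=0$, and let $A\subseteq\FF_p^m\times\FF_p^n$. Call a tuple in $A^5$ \emph{admissible} if it has the form
\[
(y_i,\;z+a_i^kv+a_i^{k+1}w)_{i=1}^5\qquad\text{with }\bm y\in S\text{ and }z,v,w\in\FF_p^n.
\]
If $v$ and $w$ are linearly dependent in every admissible tuple, then the number of pairwise disjoint admissible tuples is at most
\[
216\,n(m+n)p^3\,5^me^{-n/50}\,p^{m+n}.
\]
\end{lemma}

\begin{proof}
The vectors $(1)_i$, $(a_i^k)_i$, $(a_i^{k+1})_i$ span a three-dimensional subspace of $\FF_p^5$, which is cut out by two linear forms $\ell_1,\ell_2$. For $\bm z\in(\FF_p^n)^5$ let $\bm z^{(s)}\in\FF_p^5$ list the $s$th coordinates, and put
\[
T_0(\bm z)=\prod_{s=1}^n\bigl(1-\ell_1(\bm z^{(s)})^{p-1}\bigr)\bigl(1-\ell_2(\bm z^{(s)})^{p-1}\bigr).
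\]
This is the indicator function of the tuples $(z+a_i^kv+a_i^{k+1}w)_i$. On these tuples, the coordinates $v_s$ and $w_s$ are linear forms in $\bm z^{(s)}$. For $s\in[n]$ and $(\alpha,\beta)\in\FF_p^2\setminus\{(0,0)\}$, put
\[
T_{s,\alpha,\beta}=T_0\cdot\bigl(1-(v_s-\alpha)^{p-1}\bigr)\bigl(1-(w_s-\beta)^{p-1}\bigr).
\]

All of these polynomials have degree at most $2(p-1)(n+1)$, and we may reduce every exponent to be at most $p-1$. Each monomial has degree at most $\frac25(p-1)(n+1)$ in one of $z_1,\dots,z_5$. By Hoeffding's inequality, the number of reduced monomials in $n$ variables of at most this degree is at most $e^{-(n-4)^2/(50n)}p^n$. Grouping terms, we find that each of the polynomials has slice rank at most
\[
5e^{-(n-4)^2/(50n)}p^n\le6e^{-n/50}p^n.
\]

Let $\omega_i(y)$ be the integer whose base-$p$ digits are the coordinates of $\gamma_iy$. For $\bm y\in S$, the five digits in any one position sum to one of $0,p,\dots,4p$. Hence $S$ splits into at most $5^m$ classes $S'$, on each of which $\sum_i\omega_i(y_i)$ is constant. If $T$ is any of the polynomials above, then $1_{S'}(\bm y)T(\bm z)$ has slice rank at most $6e^{-n/50}p^{m+n}$, since each slice of $T$ gives rise to $p^m$ slices. Its support has size at most $p^{5(m+n)}$, and $1+5(m+n)\log_2p\le6(m+n)p$. So whenever a restriction of this function satisfies condition (2) of \cref{lem:cover}, possibly after reordering the five indices, its support contains at most
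\[
L=36(m+n)p\,e^{-n/50}p^{m+n}
\]
pairwise disjoint tuples.

Consider first the restriction of $1_{S'}T_{s,\alpha,\beta}$ to $A^5$. On its support, $v$ and $w$ are dependent and $(v_s,w_s)=(\alpha,\beta)$, so $(v,w)=(\alpha u,\beta u)$ for some $u\in\FF_p^n$. Then $z_i=z+\lambda_iu$, where $\lambda_i=\alpha a_i^k+\beta a_i^{k+1}$. A nonconstant polynomial of degree at most $3$ takes no value four times, so we can reorder the indices to have $\lambda_1\ne\lambda_2$ and $\lambda_3\ne\lambda_4$. Condition (2) then holds.

It follows that a maximal family of pairwise disjoint admissible tuples with $(v,w)\ne(0,0)$ has at most $5^mnp^2L$ members. Delete all their entries from $A$ to obtain $A'$. Every admissible tuple in $A'$ has $z_1=\dots=z_5$, so the restriction of $1_{S'}T_0$ to $(A')^5$ also satisfies (2). Thus $A'$ contains at most $5^mL$ pairwise disjoint admissible tuples. The corresponding number for $A$ is at most
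\[
5\cdot5^mnp^2L+5^mL\le6\cdot5^mnp^2L.\qedhere
\]
\end{proof}

Applying the lemma twice produces a fully nondegenerate configuration.

\begin{lemma}\label{lem:exist}
Let $m\ge7$, $n=200m$, and $\theta=216m^2p^3e^{-m/50}$. Every $A\subseteq\FF_p^m\times\FF_p^n$ of density at least $2\theta$ contains five points
\begin{equation}\label{eq:config}
(y+a_iu+a_i^2t,\;z+a_i^2v+a_i^3w),\qquad1\le i\le5,
\end{equation}
where $u,t$ are linearly independent and $v,w$ are linearly independent.
\end{lemma}

\begin{proof}
Let $S$ be the set of tuples $(y+a_iu+a_i^2t)_i$ in $\FF_p^m$ with $u,t$ independent. Apply \cref{lem:extend} with $k=1$ and with $(0,m)$ in place of $(m,n)$. Constant tuples are then admissible, so every subset of $\FF_p^m$ with more than $\theta p^m$ elements contains a member of $S$.

Selecting greedily, we find at least $(\abs{A_z}-\theta p^m)/5$ pairwise disjoint members of $S$ in each fibre $A_z=\{y:(y,z)\in A\}$. Now take $k=2$. Summing over $z$ shows that $A$ contains at least $\theta p^{m+n}/5$ pairwise disjoint admissible tuples, all with $v=w=0$. The bound in \cref{lem:extend} equals
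\[
40200\,(5e^{-4+1/50})^m\,\theta p^{m+n}<40200\cdot10^{-m}\,\theta p^{m+n}<\theta p^{m+n}/5.
\]
Hence some admissible tuple has $v,w$ independent.
\end{proof}

We pass from existence to counting by sampling, as in \cite{FL,Gij}.

\begin{proof}[Proof of \cref{thm:count}]
Let $\delta=\EE F>0$. Take $m=\lceil C_0\log(p/\delta)\rceil$, with the absolute constant $C_0$ so large that $m\ge7$ and $2\theta\le\delta/4$ in \cref{lem:exist}. Let $n=200m$. Choose independently a uniformly random affine map $\phi\colon\FF_p^m\to V\times W$ and a uniformly random linear map $\chi\colon\FF_p^n\to W$. Set
\[
\Phi(y,z)=\phi(y)+(0,\chi(z)),\qquad A=\{(y,z):F(\Phi(y,z))\ge\delta/2\}.
\]
Each $\Phi(y,z)$ is uniformly distributed, so $A$ has expected density at least $\delta/2$. With probability at least $\delta/4$ its density is at least $\delta/4$, and then it contains a configuration \eqref{eq:config}.

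Let $\phi'$ be the linear part of $\phi$, and regard $W$ as a subspace of $V\times W$. The map $\Phi$ sends a fixed configuration \eqref{eq:config} to the values at $a_1,\dots,a_5$ of the polynomial
\[
\zeta\mapsto\bigl(\phi(y)+\chi(z)\bigr)+\zeta\,\phi'(u)+\zeta^2\bigl(\phi'(t)+\chi(v)\bigr)+\zeta^3\chi(w).
\]
Since $u,t$ are independent and $w\ne0$, the four coefficients are uniformly distributed in $(V\times W)^3\times W$. So the expected product of $F\circ\Phi$ over the configuration is exactly $\Lambda(F)$. There are at most $p^{3(m+n)}=p^{603m}$ configurations, and therefore
\[
p^{603m}\Lambda(F)\ge(\delta/4)(\delta/2)^5.
\]
This gives $\Lambda(F)\ge(\delta/p)^{C\log p}$ for an absolute constant $C\ge1$. Applied to the $j$-fold tensor power of $F$, the same inequality reads $\Lambda(F)^j\ge(\delta^j/p)^{C\log p}$. Take $j$th roots and let $j\to\infty$.
\end{proof}

\subsection{Proof of \cref{thm:main}}

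We follow the regularity strategy of \cite{Green,GT}. Write $e_p(x)=e^{2\pi ix/p}$, and let $\norm{\cdot}_{U^j}$ be the Gowers norm. The next statement is the strong decomposition theorem of \cite{BFL,BFHHL}, together with the fact that high rank implies Gowers uniformity \cite{TZ}; see also \cite{HHL}. Only classical polynomials occur, because $p>3$.

\begin{theorem}\label{thm:reg}
Let $p\ge5$ and $\epsilon>0$, and let $\eta\colon\ZZ_{\ge0}\to(0,1)$ be nonincreasing. There is $M_0$ such that the following holds for every $n$ and every $f\colon\FF_p^n\to[0,1]$. There are polynomials $P_1,\dots,P_M$ on $\FF_p^n$ with degrees in $\{1,2,3\}$ and $M\le M_0$, and a decomposition $f=f_1+f_2+f_3$, such that
\begin{enumerate}
\item $f_1=\EE[f\mid P_1,\dots,P_M]$, and $f_1+f_3$ takes values in $[0,1]$;
\item $\norm{f_2}_{U^4}\le\eta(M)$ and $\norm{f_3}_{L^2}\le\epsilon$;
\item for each $j$, every nontrivial linear combination $Q$ of the $P_s$ of degree $j$ satisfies $\norm{e_p(Q)}_{U^j}\le\eta(M)$.
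\end{enumerate}
\end{theorem}

Define polynomials $P_{s,l}$ by the formal identity
\[
P_s(x+\zeta d)=\sum_{l=0}^{\deg P_s}\zeta^lP_{s,l}(x,d).
\]
We need the following standard consequence of (3).

\begin{lemma}\label{lem:equi}
For every $[0,1]$-valued function $\Psi$, the average of $\Psi\bigl((P_{s,l}(x,d))_{s,l}\bigr)$ over $x,d\in\FF_p^n$ differs from the mean of $\Psi$ by at most $p^{4M}\eta(M)$.
\end{lemma}

\begin{proof}
There are at most $4M$ pairs $(s,l)$. By Fourier inversion it suffices to show that $\abs{\EE\,e_p(\Theta)}\le\eta(M)$ for every nontrivial combination $\Theta=\sum_{s,l}\xi_{s,l}P_{s,l}$. Let $j$ be the largest degree of a $P_s$ that appears in $\Theta$. Choose $l$ so that $Q=\sum_{\deg P_s=j}\xi_{s,l}P_s$ is a nontrivial combination.

Take $j-l$ discrete derivatives of $\Theta$ in $x$ and $l$ in $d$, with increments $h_1,\dots,h_j$. This kills every term except those of degree $j-l$ in $x$ and degree $l$ in $d$. Suppose that the top homogeneous part of $Q$ is $B(x,\dots,x)$, with $B$ symmetric and multilinear. Then the remaining terms add up to $\binom jlB(x,\dots,x,d,\dots,d)$, and their derivative is
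\[
j!\,B(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}Q.
\]
Now $j$ applications of the Cauchy--Schwarz inequality give
\[
\abs{\EE\,e_p(\Theta)}^{2^j}\le\EE_{h_1,\dots,h_j}\,e_p(\Delta_{h_1}\cdots\Delta_{h_j}Q)=\norm{e_p(Q)}_{U^j}^{2^j}\le\eta(M)^{2^j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $A\subseteq\FF_p^n$ have density at least $\delta$, and let $0<\epsilon<\delta$. Apply \cref{thm:reg} to $f=1_A$ with $\eta(M)=\epsilon p^{-5M}$. Let $M_j$ be the number of $P_s$ of degree $j$, and let $D$ be the common kernel of the linear parts of those of degree $1$. By (3) these linear parts are independent, so $D$ has codimension $M_1$. Write
\[
N(g_1,\dots,g_5)=\EE_{x\in\FF_p^n,\,d\in D}\prod_{i=1}^5g_i(x+a_id),\qquad N(g)=N(g,\dots,g).
\]

Suppose that $\abs{g_i}\le1$ for all $i$. The function $p^{M_1}1_D$ is a sum of $p^{M_1}$ characters of $d$. Each of them is a product of a character of $x+a_1d$ and a character of $x+a_2d$, and multiplying by a character does not change the $U^4$ norm. The generalized von Neumann inequality therefore gives
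\[
\abs{N(g_1,\dots,g_5)}\le p^M\min_i\norm{g_i}_{U^4}.
\]
Also $\abs{N(g_1,\dots,g_5)}\le\min_i\norm{g_i}_{L^1}$, since each $x+a_id$ is uniformly distributed. Replacing the five functions one at a time, we obtain
\[
N(f)\ge N(f_1+f_3)-5\epsilon\ge N(f_1)-10\epsilon.
\]

Write $f_1=F(P_1,\dots,P_M)$, where $F\colon\FF_p^{M_1}\times\FF_p^{M_2}\times\FF_p^{M_3}\to[0,1]$ has its arguments sorted by degree. For $b\in\FF_p^{M_1}$ let $F_b=F(b,\cdot,\cdot)$. The condition $d\in D$ says that $P_{s,1}(x,d)=0$ for every $P_s$ of degree $1$. Apply \cref{lem:equi} to the indicator of this condition times $\prod_if_1(x+a_id)$, and multiply by $p^{M_1}$. This yields
\[
N(f_1)\ge\EE_b\,\Lambda(F_b)-p^{5M}\eta(M)=\EE_b\,\Lambda(F_b)-\epsilon.
\]
The same lemma gives $\EE F\ge\EE f_1-\epsilon\ge\delta-\epsilon$. By \cref{thm:count} and convexity,
\[
N(f)\ge\EE_b\,(\EE F_b)^{C\log p}-11\epsilon\ge(\delta-\epsilon)^{C\log p}-11\epsilon.
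\]

Finally, $N(f)$ is the average of $\abs{S_d(A)}/p^n$ over $d\in D$, and $d=0$ contributes at most $p^{M_0-n}$ to it. So for large $n$ some $d\ne0$ has
\[
\abs{S_d(A)}\ge\bigl((\delta-\epsilon)^{C\log p}-12\epsilon\bigr)p^n.
\]
Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of \cref{thm:upper}}

Choose two linear equations with integer coefficients whose real solutions are exactly the vectors $(P(a_1),\dots,P(a_5))$ with $\deg P\le2$. Let $\Gamma\ge2$ bound the sum of the absolute values of the coefficients in each equation. Suppose that $p\ge2\Gamma$ and that the $a_i$ are distinct modulo $p$. Set
\[
m=\left\lfloor\frac{\log(1/\delta)}{2\log(2\Gamma)}\right\rfloor\ge1.
\]
By pigeonhole, some sphere centered at the origin contains a set $B$ of at least $(p/\Gamma)^m/(mp^2)$ integer points of $[0,p/\Gamma)^m$. Since $m\Gamma^m<\delta^{-1/2}$ and $p^2\le\delta^{-1/2}$, the density of $B$ in $\FF_p^m$ exceeds $\delta$.

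Suppose that an $\FF_p^m$-valued polynomial of degree at most $2$ takes values in $B$ at all five $a_i$. These values satisfy both equations modulo $p$, and hence over $\ZZ$, by the choice of the box. They are therefore the values of a real polynomial curve $P$ of degree at most $2$. The polynomial $\abs{P}^2$ has degree at most $4$ and takes one value five times, so it is constant, and so is $P$. Thus the five values coincide.

For $n\ge m$, identify $\FF_p^n$ with $\FF_{p^n}$ and fix a linear surjection $\pi\colon\FF_{p^n}\to\FF_p^m$. Let $A=\{x:\pi(x^2)\in B\}$. By the Gauss sum estimate, the density of $A$ tends to that of $B$ as $n\to\infty$. If $x\in S_d(A)$, then
\[
\zeta\mapsto\pi(x^2)+2\zeta\,\pi(xd)+\zeta^2\pi(d^2)
\]
takes the same value at all five $a_i$, and so $\pi(xd)=0$. For $d\ne0$ this holds for a $p^{-m}$ fraction of all $x$. Hence
\[
M_{p,\bm a}(\delta)\le p^{-m}\le\delta^{c\log p},\qquad c=\frac1{4\log(2\Gamma)}.\eqno\qed
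\]

\section{Minimum densities of hypergraphs}

Now we prove \cref{thm:sid}. In the triforce construction of \cite{FSSSZ}, three vertices that are pairwise covered by edges must themselves form an edge. Gowers and Janzer \cite{GJ} obtained the analogous property for larger cliques by labeling vertices with vectors and prescribing their inner products. We put the labels on $d$-sets of vertices instead.

Let $F$ be an $r$-uniform hypergraph with at least one edge, and let $1\le d\le r/2$. Call an $r$-set $R\subseteq V(F)$ \emph{forced} if each of its $2d$-subsets lies in an edge of $F$. Let $\rho_d(F)$ be the rank over $\RR$ of the inclusion matrix between the forced $r$-sets and the $d$-subsets of $V(F)$.

\begin{lemma}\label{lem:forced}
We have $s(F)\ge\rho_d(F)$.
\end{lemma}

For the $k$-force we have $\rho_1=k+1$, which recovers the lower bound on its exponent from \cite{FSSSZ}.

\begin{proof}
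Let $n$ be large, and put $I=\{-n,\dots,n\}$, $q=\abs I$, $D=\binom rd$, and $m=r!\,n$. The $o(1)$ terms below refer to $n\to\infty$.

At least $(n/D)^{n(D-1)}$ labelings of the $d$-subsets of $[r]$ by vectors in $I^n$ have sum zero. They have at most $(2n^3+1)^{D^2}$ different Gram matrices, so some set $Y$ of $q^{(D-1-o(1))n}$ of them share a Gram matrix. Concatenate one member from each of the $r!$ images of $Y$ under the permutations of $[r]$. We obtain $q^{(D-1-o(1))m}$ labelings by vectors in $I^m$ with a common Gram matrix that is invariant under these permutations. In other words, for some function $\gamma$ they all satisfy
\begin{equation}\label{eq:gram}
\sum_Sy(S)=0,\qquad\langle y(S),y(S')\rangle=\gamma(\abs{S\cap S'})\quad\text{for all }S,S'.
\end{equation}
So a uniformly random labeling satisfies \eqref{eq:gram} with probability $\delta\ge q^{-(1+o(1))m}$. Expanding the squared length of the sum in \eqref{eq:gram} also shows that $\sum_{S,S'}\gamma(\abs{S\cap S'})=0$.

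Label the $d$-subsets of $[N]$ by independent uniform vectors in $I^m$. Let $H$ consist of the $r$-sets whose $d$-subsets satisfy \eqref{eq:gram}. Then $\EE\,t(H)\to\delta$ as $N\to\infty$.

Suppose that a given injection $V(F)\to[N]$ is a homomorphism, and identify $V(F)$ with its image. If $R$ is forced, then any two $d$-subsets of $R$ lie in a common edge. Consequently
\[
\Bigl\lvert\sum_{S\subseteq R}y(S)\Bigr\rvert^2=\sum_{S,S'\subseteq R}\gamma(\abs{S\cap S'})=0.
\]
Each of the $m$ coordinates of the labels thus satisfies a linear system of rank $\rho_d(F)$, an event of probability at most $q^{-m\rho_d(F)}$. Hence $\limsup_{N\to\infty}\EE\,t_F(H)\le q^{-m\rho_d(F)}$.

If $t_F(H)\ge t(H)^s$ for all $H$, then $s\ge1$, and Jensen's inequality gives $q^{-m\rho_d(F)}\ge\delta^s$. Letting $n\to\infty$ shows that $s\ge\rho_d(F)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:sid}]
A set $E\subseteq\{0,1\}^r$ defines an $r$-partite hypergraph $F$ on $[r]\times\{0,1\}$, whose edges are the sets $\{(j,x_j):j\in[r]\}$ for $x\in E$. Suppose that $E$ exhibits all $4^d$ patterns on every set of $2d$ coordinates. Then all $2^r$ transversals are forced. On these rows, the columns of the inclusion matrix span the real polynomials of degree at most $d$ on $\{0,1\}^r$. By \cref{lem:forced},
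\[
s(F)\ge\sum_{j\le d}\binom rj.
\]

A list of $e$ random vectors fails to have the required property with probability at most $(2r)^{2d}\exp(-e/4^d)$. So we can take $\abs E=O(4^dd\log r)$. With $d=\lfloor r/5\rfloor$, Stirling's formula gives $\binom rd4^{-d}\ge(5/4)^rr^{-O(1)}$, which proves the first claim.

For the second claim, take $d=1$. Index the coordinates by the subsets $J\subseteq[e]$ with $1\in J$ and $\abs J=e/2$, so that $r=\frac12\binom e{e/2}$. Let $E$ consist of the vectors $(1_J(i))_J$ for $i\in[e]$. Any two distinct such subsets intersect, neither contains the other, and they do not cover $[e]$. Hence all four patterns occur on every pair of coordinates, and $s(F)\ge r+1$.
\end{proof}

\section{Open problems}

Several natural questions are left open.

\subsection{Six points}
Is there a polynomial bound for six-term progressions in $\FF_p^n$ when $p\ge7$ is fixed? By the construction in the proof of \cref{thm:upper}, this would force subsets of $\FF_p^m$ with no nonconstant six-term quadratic progression to be exponentially sparse. Such progressions satisfy three equations in six variables, and at this ratio the degree count in \cref{lem:extend} saves nothing.

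\subsection{Corners and the integers}
The question of \cite{FSSSZ} about three-dimensional corners over $\FF_p^n$ is not answered here. Our method also says nothing about four-point patterns in $\ZZ$, since the exponent in \cref{thm:main} grows with $p$.

\subsection{Sidorenko exponents in fixed uniformity}
Is there a constant $C_r$ such that $s(F)\le C_r\,e(F)$ for every $r$-partite $r$-uniform hypergraph $F$? By \cref{thm:sid}, such a constant must grow at least exponentially in $r$. \cref{lem:forced} cannot rule it out, because $\rho_d(F)\le\binom rde(F)$.

\end{document}
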